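\documentclass[a4paper,11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{propn}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cory}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem*{eg}{Example}

\newcommand\la\lambda
\newcommand\eps\varepsilon
\newcommand\gs\geqslant
\newcommand\ls\leqslant
\newcommand\bbf{\mathbb F}
\newcommand\bbq{\mathbb Q}
\newcommand\bbz{\mathbb Z}
\newcommand\bbc{\mathbb C}
\newcommand\hh{\mathcal H}
\newcommand\cala{\mathcal A}
\newcommand\calp{\mathcal P}
\newcommand\im{\operatorname{im}}
\newcommand\gauss[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand\mat[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\begin{document}

\title{Decomposable Specht modules with non-separated labels\\ in every characteristic other than $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
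\maketitle

\begin{abstract}
Dodge and Fayers asked whether a decomposable Specht module must be labelled by a $2$-quotient separated partition. We settle this question for the Iwahori--Hecke algebras of type $A$ with $q=-1$ over every field of characteristic other than $2$: over each such field there are infinitely many counterexamples. They belong to a four-parameter family of Specht modules, for which we construct an explicit direct summand.
\end{abstract}

\section{Introduction}

Let $\bbf$ be a field and $q$ a non-zero element of $\bbf$. The Iwahori--Hecke algebra $\hh_{\bbf,q}(\mathfrak S_n)$ has a \emph{Specht module} for each partition of $n$. Provided $q\neq-1$, all these modules are indecomposable \cite[Corollary 8.7]{dj2}. This fails when $q=-1$, a case which includes the symmetric group in characteristic $2$, and it is a long-standing problem to say which Specht modules then decompose.

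Most of the known decomposable Specht modules are labelled by partitions of a special shape, called \emph{$2$-quotient separated}. Dodge and Fayers \cite[\S8.2]{df}, working with symmetric groups, asked whether this shape is necessary. Bessenrodt, Bowman and Sutton \cite[\S6]{bbs} took up the question for Iwahori--Hecke algebras and gave counterexamples over $\bbc$. Our main result, Theorem \ref{main}, provides a direct summand for each Specht module in a four-parameter family, subject to an explicit condition on the characteristic. It follows that there are infinitely many counterexamples over every field of characteristic other than $2$. We do not settle the original case of characteristic $2$.

The paper is arranged as follows. Section \ref{mainsec} describes earlier work, states the main theorem and applies it to the question above. Section \ref{backsec} collects the results we need from the literature. In Section \ref{homsec} we attach homomorphisms between Specht modules to powers of a determinant, and prove that composing the homomorphisms corresponds to multiplying the powers. In Section \ref{detsec} we use the quantum determinant and Cayley's identity to invert these homomorphisms for rectangular partitions, keeping track of denominators. Section \ref{pfsec} extends this to a larger class of partitions and finishes the proof.

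\section{The main result}\label{mainsec}

\subsection{Notation}

From now on $q=-1$. For a commutative ring $R$, we write $\hh_n$ for the $R$-algebra generated by $T_1,\dots,T_{n-1}$ subject to the braid relations of type $A$ and the relations $(T_k+1)^2=0$. Modules are right modules, and homomorphisms are written on the left. We write $S^\la_R$ for the Specht module of Dipper and James \cite{dj} labelled by a partition $\la$. Its definition is recalled in \S\ref{permsec}.

The conjugate of $\la$ is denoted $\la'$. We regard the Young diagram $[\la]$ both as a set of nodes and as a matrix, with $(i,j)$-entry $1$ if $j\ls\la_i$ and $0$ otherwise. The \emph{residue} of the node $(i,j)$ is $j-i$ modulo $2$.

A partition $\xi$ has \emph{Durfee size} $a$ if $\xi_a\gs a\gs\xi_{a+1}$. In this case, for $s,t\gs0$ we put
\[
\xi(s,t)=(\xi_1+2s,\dots,\xi_a+2s,\ a^{2t},\ \xi_{a+1},\xi_{a+2},\dots).
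\]
So each of the first $a$ rows is lengthened by $2s$, and each of the first $a$ columns by $2t$. This partition again has Durfee size $a$, and $\xi(s,t)'=\xi'(t,s)$.

\subsection{Decomposable Specht modules}

Following James and Mathas \cite{jm}, a partition is \emph{$2$-quotient separated} if it has the form
\[
\big(c+2x_c,\ c-1+2x_{c-1},\ \dots,\ d+2x_d,\ d^{2y_d},\ (d-1)^{2y_{d-1}+1},\ \dots,\ 1^{2y_1+1}\big)
\]
with $c+1\gs d\gs0$, $x_c\gs\dots\gs x_d\gs0$ and $y_1,\dots,y_d\gs0$. We abbreviate this to \emph{separated}. In a separated partition, consecutive parts after a repeated part differ by at most $1$.

The first decomposable Specht module to be found was $S^{(5,1^2)}$ in characteristic $2$ \cite{jbook}. Hook partitions were dealt with by Murphy \cite{mur} in characteristic $2$ and by Speyer \cite{spe} in other characteristics. Further families were found by Dodge and Fayers \cite{df} and by Donkin and Geranios \cite{dg}. Bessenrodt, Bowman and Sutton \cite{bbs} proved that $S^\la_\bbc$ is semisimple for every separated $\la$, and found its summands. The decomposable modules in all these results have separated labels.

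Much less is known for other partitions. The counterexamples in \cite[\S6]{bbs} are obtained by `inflating' the hook $(3,1^2)$. They are placed in two infinite families, whose decompositions are the subject of \cite[Conjectures 6.1 and 6.2]{bbs}, and some further examples found by Fayers by computer are recorded there. An example over $\bbc$ persists in all sufficiently large characteristics, but this says nothing about any given prime.

For integers $0\ls r<a$, define the \emph{framed square}
\[
\xi^{a,r}=(a+r,\ a+r-1,\ \dots,\ a+1,\ a^{a-r},\ r,\ r-1,\ \dots,\ 1).
\]
This is an $a\times a$ square with one copy of the staircase $(r,r-1,\dots,1)$ to its right and another below it. It is self-conjugate and has Durfee size $a$.

\medskip
\noindent\fbox{\parbox{\dimexpr\linewidth-2\fboxsep-2\fboxrule\relax}{
\begin{thm}\label{main}
Let $\xi=\xi^{a,r}$ with $0\ls r<a$, let $s,t\gs1$, and suppose that the integer
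\[
N=\frac1{s!}\prod_{i=1}^a\prod_{j=1}^s(t+i+j-1)
\]
is non-zero in $\bbf$. Then $S_\bbf^{\xi(0,s+t)}$ is isomorphic to a proper direct summand of $S_\bbf^{\xi(s,t)}$. In particular, $S_\bbf^{\xi(s,t)}$ is decomposable.
\end{thm}}}
\medskip

When $r=0$, the theorem says that the rectangular Specht module labelled by $(a^{a+2s+2t})$ is a summand of the Specht module labelled by $((a+2s)^a,a^{2t})$. Taking $s=t=1$ here gives the inflations $((a+2)^a,a^2)$ of $(3,1^2)$. We do not determine the complementary summand, so we make no claim about semisimplicity.

\begin{cory}\label{maincory}
Let $a\gs2$, $0\ls r\ls a-2$ and $s,t\gs1$. Then $\la=\xi^{a,r}(s,t)$ is not separated, and $S^\la_\bbf$ is decomposable if either
\begin{enumerate}
\item $\bbf$ has characteristic $0$, or
\item $\bbf$ has characteristic $p\gs a+s$, and $p$ divides $t$.
\end{enumerate}
So over any field of characteristic other than $2$, infinitely many decomposable Specht modules have labels which are not separated.
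\end{cory}

\begin{proof}
We have $\la_{a-1}=\la_a=a+2s$ and $\la_{a+1}=a$, so $\la$ is not separated. In case 2, each factor $t+i+j-1$ is congruent modulo $p$ to one of $1,\dots,a+s-1$. So in both cases Theorem \ref{main} applies. Case 2 is available for every odd prime, by taking $a=2$ and $s=1$.
\end{proof}

\begin{eg}
Take $a=2$, $r=0$ and $s=1$. Then $S_\bbf^{(2^{2t+4})}$ is a summand of $S_\bbf^{(4^2,2^{2t})}$ whenever $(t+1)(t+2)\neq0$ in $\bbf$. So $S_\bbf^{(4^2,2^2)}$ is decomposable in all characteristics other than $2$ and $3$, and $S_\bbf^{(4^2,2^6)}$ is decomposable in characteristic $3$.
\end{eg}

\subsection{Characteristic $2$}

When $a=1$ we have $\xi(s,t)=(2s+1,1^{2t})$ and $N=\binom{s+t}s$. In characteristic $2$, Theorem \ref{main} then gives a trivial summand under exactly the condition which Murphy \cite[Theorem 5.5]{mur} proved to be necessary and sufficient. Hemmer \cite{hem} has shown that in characteristic $2$ trivial summands occur only for hooks.

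When $a\gs2$ the integer $N$ is even. So Theorem \ref{main} gives no new decomposable Specht modules for symmetric groups, and for these the question of Dodge and Fayers remains open.

\section{Background results}\label{backsec}

\subsection{Permutation modules and Specht modules}\label{permsec}

Let $\la$ be a composition of $n$. The \emph{permutation module} $M^\la_R$ has a basis consisting of the words $w=w_1\dots w_n$ in which each letter $i$ occurs $\la_i$ times. If $w^k$ denotes $w$ with its $k$th and $(k+1)$th letters exchanged, then
\begin{equation}\label{action}
wT_k=\begin{cases}
w^k&(w_k<w_{k+1})\\
-w&(w_k=w_{k+1})\\
-w^k-2w&(w_k>w_{k+1}).
\end{cases}
\end{equation}
The weakly increasing word $m_\la$ generates $M^\la_R$. If some $\la_i$ is negative, we set $M^\la_R=0$.

Let $A$ be a matrix of non-negative integers with row sums $\la$ and column sums $\mu$. Cut each word of length $n$ into consecutive segments of lengths $\mu_1,\mu_2,\dots$, and say that the word has \emph{type} $A$ if for all $i,j$ its $j$th segment contains $A_{ij}$ copies of $i$. There is a homomorphism
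\[
\Theta_A:M^\mu_R\longrightarrow M^\la_R
\]
sending $m_\mu$ to the sum of all words of type $A$, and these homomorphisms form a basis of $\operatorname{Hom}(M^\mu_R,M^\la_R)$ \cite[Theorem 3.4]{dj}.

For a partition $\la$, Dipper and James define $S^\la_R$ to be the submodule of $M^\la_R$ generated by $m_\la T_{w_\la}y_{\la'}$. Here $m_\la T_{w_\la}$ is the word $12\dots\la'_1\,12\dots\la'_2\dots$, and $y_{\la'}=\sum_{g\in\mathfrak S_{\la'}}(-q)^{-\ell(g)}T_g$. Since $q=-1$, this generator is the sum of all words of type $[\la]$. So
\[
S^\la_R=\im\big(\Theta_{[\la]}:M^{\la'}_R\to M^\la_R\big).
\]
Over any field, the dimension of this module is the number of standard $\la$-tableaux \cite[Theorem 5.6]{dj}. Hence $S^\la_\bbz$ is a \emph{pure} submodule of $M^\la_\bbz$, meaning that the quotient is torsion-free, and $S^\la_R\cong R\otimes S^\la_\bbz$. Also $S^\la_\bbz$ and $S^{\la'}_\bbz$ have the same rank. When the subscript is omitted, the base ring is $\bbq$.

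\subsection{The kernel intersection theorem}

For $d\gs1$ and $u\gs0$, let $\psi^{d,u}$ be the homomorphism on $M^\la_R$ which sends $m_\la$ to the sum of all words obtained from it by changing $u$ of the letters $d+1$ into $d$.

\begin{thm}[{\cite[Theorem 7.5]{dj}}]\label{kerint}
If $\la$ is a partition, then $S^\la$ is the intersection of the kernels of the maps $\psi^{d,u}$ on $M^\la$, for $d,u\gs1$.
\end{thm}

Write $\gauss mk$ for the Gaussian binomial coefficient evaluated at $-1$. This is $0$ if $m$ is even and $k$ is odd, and $\binom{\lfloor m/2\rfloor}{\lfloor k/2\rfloor}$ otherwise. The next formula is due to Lyle.

\begin{propn}[{\cite[Proposition 2.14]{lyle}}]\label{psicomp}
We have
\[
\psi^{d,u}\Theta_A=\sum_\beta(-1)^{\sum_{j<k}\beta_jA_{dk}}\prod_j\gauss{A_{dj}+\beta_j}{\beta_j}\ \Theta_{A(\beta)}.
\]
The sum is over sequences $\beta$ with sum $u$ and $0\ls\beta_j\ls A_{d+1,j}$, and $A(\beta)$ is obtained from $A$ by adding $\beta$ to row $d$ and subtracting it from row $d+1$.
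\end{propn}

We shall use this for arbitrary compositions, so we indicate why it holds in that generality. By \eqref{action} and induction on the number of inversions of a word $w$, the element $\psi^{d,u}(w)$ is a signed sum over all ways of changing $u$ letters $d+1$ of $w$ into $d$. There is one factor $-1$ for each pair consisting of a changed letter and a letter $d$ of $w$ to its right. Summing over the words of type $A$, the pairs within a segment give the Gaussian coefficients, and the remaining pairs give the sign.

\subsection{Adjoints}

Give $M^\la_R$ the bilinear form for which the words are orthogonal and $\langle w,w\rangle=(-1)^{\operatorname{inv}(w)}$. By \eqref{action}, each $T_k$ is self-adjoint. So the adjoint $\theta^*$ of a homomorphism $\theta$ between permutation modules is again a homomorphism. The following fact is standard.

\begin{lemma}\label{adjoint}
$\Theta_A^*=\Theta_{A^{\mathsf T}}$.
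\end{lemma}

\begin{proof}
Let $B$ be any matrix with the same row sums $\la$ and column sums $\mu$ as $A$, and let $w_B$ be the word of type $B$ whose segments are weakly increasing. If $g$ is the shortest element of the double coset corresponding to $B$, then $w_B=m_\la T_g$ and $w_{B^{\mathsf T}}=m_\mu T_{g^{-1}}$, and both words have $\ell(g)$ inversions. Since
\[
\langle\Theta_A(m_\mu),m_\la T_g\rangle=\langle m_\mu T_{g^{-1}},\Theta_A^*(m_\la)\rangle,
\]
the coefficient of $\Theta_{B^{\mathsf T}}$ in $\Theta_A^*$ is $1$ if $B=A$, and $0$ otherwise.
\end{proof}

\subsection{Induction, blocks and regularisation}\label{blocksec}

Given modules $L$ for $\hh_m$ and $L'$ for $\hh_n$, both free over the base ring, let $L\odot L'$ be the $\hh_{m+n}$-module induced from $L\otimes L'$. We use the same symbol for induced homomorphisms. Since $\hh_{m+n}$ is free over $\hh_m\otimes\hh_n$, this operation preserves injections, surjections and pure submodules. We identify $M^\la_R\odot M^\kappa_R$ with $M^{(\la,\kappa)}_R$, where $(\la,\kappa)$ is the concatenation. Then $\Theta_A\odot\Theta_B$ corresponds to the block diagonal matrix with blocks $A$ and $B$.

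Specialising Pieri's rule from the generic algebra shows that in the Grothendieck group
\begin{equation}\label{pieri}
[S^\la\odot S^{(1^r)}]=\sum_\nu[S^\nu],
\end{equation}
where $\nu$ runs over the partitions obtained from $\la$ by adding $r$ nodes in distinct rows.

\begin{thm}[{\cite[Corollary 5.38]{mathas}}]\label{blocks}
Over any field, two Specht modules for $\hh_n$ lie in the same block if and only if their labels have the same $2$-core, or equivalently the same number of nodes of each residue.
\end{thm}

Block idempotents lift from $\bbf_p$ to the ring $\bbz_p$ of $p$-adic integers. So for each $2$-core there is a central idempotent over $\bbz_p$ which acts as $1$ on the Specht modules with that core, and as $0$ on the others.

Finally we need James's regularisation theorem. Let $\la^{\mathrm{reg}}$ be the partition with distinct parts which has the same number of nodes as $\la$ on each line $i+j=\text{constant}$. By \cite[Theorem 6.21]{jreg}, $\la^{\mathrm{reg}}$ is the least label, in the dominance order, of a composition factor of $S^\la_\bbf$. This has the following consequence.

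\begin{lemma}\label{reg}
If $S^\la_\bbf\cong S^\mu_\bbf$, then the largest value of $i+j$ on $[\la]$ equals the largest value of $i+j$ on $[\mu]$.
\end{lemma}

\section{Homomorphisms}\label{homsec}

\subsection{Operations on matrices}

The two lemmas in this subsection hold over $\bbz$. Given matrices $A$ and $B$, padded with zeroes as necessary, put
\[
(\Theta_A/\Theta_B)=\Theta_{\mat{A\\B}},\qquad(\Theta_A\,|\,\Theta_B)=\Theta_{\mat{A&B}}.
\]
Extend these operations bilinearly to homomorphisms $\theta:M^\mu\to M^\la$ and $\chi:M^\nu\to M^\kappa$. Note that $\theta$ can be recovered from $(\theta/\Theta_B)$.

\begin{lemma}\label{stack}
There are homomorphisms $\sigma:M^{\mu+\nu}\to M^{(\mu,\nu)}$ and $\sigma':M^{(\la,\kappa)}\to M^{\la+\kappa}$, depending only on $\mu,\nu$ and only on $\la,\kappa$ respectively, such that
\[
(\theta/\chi)=(\theta\odot\chi)\sigma,\qquad(\theta\,|\,\chi)=\sigma'(\theta\odot\chi).
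\]
\end{lemma}

\begin{proof}
Write the letters belonging to the second factor with primes, so that they are larger than all unprimed letters. Let $\sigma$ send $m_{\mu+\nu}$ to the sum of all words whose $j$th segment consists of $\mu_j$ copies of $j$ and $\nu_j$ copies of $j'$, for each $j$. Each of these words is a shuffle of $m_\mu$ with the primed copy of $m_\nu$, and equals $m_{(\mu,\nu)}T_g$ for the corresponding permutation $g$. By the first case of \eqref{action}, if $v$ is any unprimed word and $v'$ any primed word of the appropriate lengths, then $vv'T_g$ is the same shuffle of $v$ with $v'$. So $(\Theta_A\odot\Theta_B)\sigma(m_{\mu+\nu})$ is the sum of all words of type $\mat{A\\B}$, each taken once. This proves the first equation, and the second follows by taking adjoints.
\end{proof}

\begin{lemma}\label{swap}
Suppose that rows $d$ and $d+1$ of $A$ have entries in $\{0,1\}$, and that the support of one contains the support of the other. Let $A'$ be obtained by exchanging these rows. Then $\Theta_{A'}=\pi\Theta_A$, for a homomorphism $\pi$ which depends only on $d$, the two rows and the row sums of $A$. The corresponding statement holds for columns, with $\Theta_{A'}=\Theta_A\pi$.
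\end{lemma}

\begin{proof}
First suppose row $d+1$ has the larger support, and let $u$ be the difference in size. In Proposition \ref{psicomp}, any term with $\beta_j=A_{dj}=1$ for some $j$ vanishes, since $\gauss21=0$. Only one term remains, so $\psi^{d,u}\Theta_A=\pm\Theta_{A'}$, with the sign determined by the two rows.

For the other case, consider the operation of reading each word backwards and reversing the order of the alphabet. By \eqref{action}, this exchanges the actions of $T_k$ and $T_{n-k}$. Conjugating by it takes homomorphisms to homomorphisms, and has the effect on $\Theta_A$ of rotating $A$ through $180^\circ$. This reduces the second case to the first. The statement for columns follows from Lemma \ref{adjoint}.
\end{proof}

\subsection{Homomorphisms from polynomials}

Fayers and Lyle \cite[Proposition 4.4]{fl} construct homomorphisms from permutation modules to Specht modules at $q=-1$ from homomorphisms at $q=1$, by doubling the multiplicities in a tableau and adding a fixed diagram. Lemma \ref{double} below is a version of their calculation, written in terms of polynomials.

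For a partition $\xi$, let $\calp_\xi$ be the polynomial ring over $\bbq$ in variables $z_{ij}$ for $(i,j)\in[\xi]$. For a matrix $B$ supported on $[\xi]$, write $z^{(B)}=\prod z_{ij}^{B_{ij}}/B_{ij}!$. Suppose $f=\sum_Bf_Bz^{(B)}$, where all the matrices $B$ have the same row sums and the same column sums. Define
\[
\theta_\xi(f)=\sum_Bf_B\,\Theta_{[\xi]+2B}.
\]
In particular $\theta_\xi(1)=\Theta_{[\xi]}$. The derivations $\partial_d=\sum_jz_{dj}\,\partial/\partial z_{d+1,j}$ preserve $\calp_\xi$, because $\xi$ is a partition.

\begin{lemma}\label{double}
If $u$ is odd then $\psi^{d,u}\theta_\xi(f)=0$. If $u=2k$ then $\psi^{d,u}\theta_\xi(f)=\theta_\xi(\partial_d^kf/k!)$.
\end{lemma}

\begin{proof}
Apply Proposition \ref{psicomp} to $A=[\xi]+2B$. If $\beta_j>0$ then $(d+1,j)\in[\xi]$, so $(d,j)\in[\xi]$ and $A_{dj}$ is odd. Hence a term vanishes if any $\beta_j$ is odd. If $\beta=2\gamma$, then the sign is $+1$, the matrix $A(\beta)$ equals $[\xi]+2B(\gamma)$, and the coefficient is $\prod_j\binom{B_{dj}+\gamma_j}{\gamma_j}$. This is also the coefficient of $z^{(B(\gamma))}$ in $\partial_d^kz^{(B)}/k!$.
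\end{proof}

For the rest of the paper we fix $a\gs1$, and put $\Delta=\det(z_{ij})_{1\ls i,j\ls a}$.

\begin{propn}\label{exist}
Suppose $\xi$ has Durfee size $a$ and $s\gs0$. There is a unique homomorphism
\[
\eps^s_\xi:S^{\xi(0,s)}\longrightarrow S^{\xi(s,0)}
\qquad\text{such that}\qquad
\eps^s_\xi\,\Theta_{[\xi(0,s)]}=\theta_\xi(\Delta^s).
\]
\end{propn}

\begin{proof}
The map $\theta_\xi(\Delta^s)$ goes from $M^{\xi'(s,0)}$ to $M^{\xi(s,0)}$. Since $\partial_d\Delta=0$ for all $d$, Lemma \ref{double} and Theorem \ref{kerint} show that its image lies in $S^{\xi(s,0)}$.

By Lemma \ref{adjoint}, its adjoint is $\theta_{\xi'}(\Delta^s)$. The same argument shows that the image of the adjoint lies in $S^{\xi'(s,0)}$, which is the image of $\Theta_{[\xi(0,s)]}^*$. Taking orthogonal complements gives $\ker\Theta_{[\xi(0,s)]}\subseteq\ker\theta_\xi(\Delta^s)$, as required.
\end{proof}

\subsection{The composition law}

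Proposition \ref{exist} gives homomorphisms
\[
S^{\xi(0,s+t)}\xrightarrow{\ \eps^s_{\xi(0,t)}\ }S^{\xi(s,t)}\xrightarrow{\ \eps^t_{\xi(s,0)}\ }S^{\xi(s+t,0)}.
\]
The second map is specified only on a generator of $S^{\xi(s,t)}$, so it is not clear how to evaluate it on the image of the first. We get round this by adding $a$ further rows of length $a$. In the enlarged diagram the second map can be computed by working on the lower rows alone and then applying the maps $\psi^{d,2}$.

\begin{thm}\label{compose}
If $\xi$ has Durfee size $a$ and $s,t\gs0$, then $\eps^t_{\xi(s,0)}\,\eps^s_{\xi(0,t)}=\eps^{s+t}_\xi$.
\end{thm}

\begin{proof}
Put $\la=\xi(s,t)$, $\varphi=\eps^t_{\xi(s,0)}$ and $y=\theta_{\xi(0,t)}(\Delta^s)$. We have to show that
\begin{equation}\label{goal}
\varphi y=\theta_\xi(\Delta^{s+t}).
\end{equation}

Suppose first that $\xi$ has exactly $a$ non-zero parts. Let $J=\Theta_{[(a^a)]}$, and set
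\[
X=(\Theta_{[\la]}/J)=\Theta_{[(\la,a^a)]},\qquad
Y=(y/J)=\theta_{(\xi,a^{a+2t})}(\Delta^s).
\]
By Proposition \ref{exist}, $\im Y\subseteq S^{(\la,a^a)}=\im X$. We shall compare two homomorphisms defined on $\im X$.

The first is $\varphi\odot1$, whose domain $S^\la\odot M^{(a^a)}$ contains $\im X$ by Lemma \ref{stack}. The same lemma gives
\begin{equation}\label{first}
(\varphi\odot1)X=\big(\theta_{\xi(s,0)}(\Delta^t)/J\big),\qquad
(\varphi\odot1)Y=(\varphi y/J).
\end{equation}

For the second, cut the matrices after row $a$ instead:
\[
X=\big(\Theta_{[\xi(s,0)]}/\Theta_{[(a^{a+2t})]}\big),\qquad
Y=\big(\theta_\xi(\Delta^s)/\Theta_{[(a^{a+2t})]}\big).
\]
Let $\chi=1\odot\eps^t_{(a^a)}$, defined on $M^{\xi(s,0)}\odot S^{(a^{a+2t})}$, and let $\tilde\Delta=\det(z_{a+i,j})_{1\ls i,j\ls a}$. By Lemma \ref{stack},
\[
\chi X=\theta_{(\xi(s,0),a^a)}(\tilde\Delta^t),\qquad
\chi Y=\theta_{(\xi,a^a)}(\Delta^s\tilde\Delta^t).
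\]
Both maps take values in $M^{(\xi(s,0),(a+2t)^a)}$.

For $1\ls i\ls a$, the derivation $e_i=\sum_jz_{ij}\,\partial/\partial z_{a+i,j}$ is an iterated commutator of $\partial_i,\dots,\partial_{a+i-1}$. On a polynomial which is homogeneous of degree $t$ in the variables of row $a+i$, the operator $e_i^t/t!$ acts by substituting $z_{ij}$ for $z_{a+i,j}$. So $P=\prod_{i=1}^ae_i^t/t!$ satisfies
\[
P(\tilde\Delta^t)=\Delta^t,\qquad P(\Delta^s\tilde\Delta^t)=\Delta^{s+t}.
\]
Expand the commutators to write $P$ as a linear combination of products of the $\partial_d$, and replace each $\partial_d$ by $\psi^{d,2}$. For each $d$, all the products contain $\partial_d$ the same number of times, so we obtain a homomorphism
\[
\hat P:M^{(\xi(s,0),(a+2t)^a)}\longrightarrow M^{(\xi(s+t,0),a^a)}.
\]
By Lemma \ref{double},
\begin{equation}\label{second}
\hat P\chi X=\big(\theta_{\xi(s,0)}(\Delta^t)/J\big),\qquad
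\hat P\chi Y=\big(\theta_\xi(\Delta^{s+t})/J\big).
\end{equation}

By the first equations in \eqref{first} and \eqref{second}, the maps $\varphi\odot1$ and $\hat P\chi$ agree on $\im X$. They therefore agree on $\im Y$, so $(\varphi y/J)=(\theta_\xi(\Delta^{s+t})/J)$. This gives \eqref{goal}.

In general, write $\xi=(\bar\xi,\kappa)$, where $\bar\xi$ consists of the first $a$ parts. Let $\bar\varphi$ and $\bar y$ be the maps defined as above for $\bar\xi$. By Lemma \ref{stack},
\[
(\bar\varphi\odot1)\Theta_{[\la]}=\big(\theta_{\bar\xi(s,0)}(\Delta^t)/\Theta_{[\kappa]}\big)=\theta_{\xi(s,0)}(\Delta^t),
\]
so $\bar\varphi\odot1$ restricts to $\varphi$. Since $y=(\bar y/\Theta_{[\kappa]})$, we get $\varphi y=(\bar\varphi\bar y/\Theta_{[\kappa]})=\theta_\xi(\Delta^{s+t})$.
\end{proof}

\begin{eg}
Take $\xi=(2^2)$ and $s=t=1$. The homomorphisms $S^{(2^6)}\to S^{(4^2,2^2)}$ and $S^{(4^2,2^2)}\to S^{(6^2)}$ are induced by
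\[
\Theta_{\mat{3&1\\1&3\\1&1\\1&1}}-\Theta_{\mat{1&3\\3&1\\1&1\\1&1}}
\qquad\text{and}\qquad
\Theta_{\mat{3&1&1&1\\1&3&1&1}}-\Theta_{\mat{1&3&1&1\\3&1&1&1}}.
\]
The first of these appears, as a map from $M^{(6^2)}$, in \cite[\S4.1]{fl}. Expanding $\Delta^2$, we find that the composite is induced by
\[
4\,\Theta_{\mat{5&1\\1&5}}-2\,\Theta_{\mat{3&3\\3&3}}+4\,\Theta_{\mat{1&5\\5&1}}.
\]
\end{eg}

\section{The quantum determinant and rectangular partitions}\label{detsec}

Theorem \ref{compose} yields a direct summand over $\bbq$ whenever $\eps_\xi^{s+t}$ is bijective. To work in positive characteristic we also need to control denominators. Put
\[
c(s,t)=\prod_{i=1}^a\prod_{j=1}^s(t+i+j-1),
\]
and when $s$ and $t$ are understood write
\[
\delta_\xi=\eps^{s+t}_\xi,\qquad\varphi_\xi=\eps^t_{\xi(s,0)}.
\]
Call a partition $\xi$ of Durfee size $a$ \emph{good} if, for all $s,t\gs0$, the map $\delta_\xi$ is bijective and
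\[
F_\xi=c(s,t)\,\delta_\xi^{-1}\varphi_\xi
\]
maps $S_\bbz^{\xi(s,t)}$ into $S_\bbz^{\xi(0,s+t)}$. In this section we show that the square $(a^a)$ is good. The constant $c(s,t)$ comes from the following classical result; see \cite{css} for proofs.

\begin{thm}[Cayley's identity]\label{cayley}
Let $\Omega=\det(\partial/\partial z_{ij})_{1\ls i,j\ls a}$. Then for $k\gs1$ we have $\Omega\Delta^k=k(k+1)\cdots(k+a-1)\Delta^{k-1}$. Hence $\Omega^s\Delta^{s+t}=c(s,t)\Delta^t$.
\end{thm}

To bring the operator $\Omega$ into play we use the quantum matrix bialgebra of Dipper and Donkin \cite{dd}. Let $W_n$ be the $\hh_n$-module spanned by all words of length $n$ in the letters $1,\dots,a$. Let $\cala$ be the graded $\bbq$-algebra with generators $x_{ij}$ for $1\ls i,j\ls a$, and relations
\begin{alignat*}2
x_{ij}x_{kj}&=x_{kj}x_{ij},\\
x_{il}x_{kj}&=-x_{kj}x_{il}&\qquad&(i\ls k,\ j<l),\\
x_{kl}x_{ij}&=x_{ij}x_{kl}-2x_{kj}x_{il}&&(i<k,\ j<l).
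\end{alignat*}
This is a bialgebra, with comultiplication $x_{ij}\mapsto\sum_kx_{ik}\otimes x_{kj}$. For words $v,w$ of length $n$, put $x_{vw}=x_{v_1w_1}\cdots x_{v_nw_n}$, and define
\[
\rho(w)=\sum_vv\otimes x_{vw}.
\]
The map $\rho$ is multiplicative with respect to concatenation of words. By \eqref{action}, the relations above say exactly that $\rho$ commutes with each $T_k$. So the dual of the degree $n$ part of $\cala$ is the $q$-Schur algebra $\operatorname{End}_{\hh_n}(W_n)$. An endomorphism $\theta$ corresponds to the linear form $\theta[\,\cdot\,]$ given by
\[
\theta(w)=\sum_v\theta[x_{vw}]\,v.
\]
We regard a homomorphism between permutation modules in $W_n$ as an endomorphism of $W_n$, extending by zero.

For an $a\times a$ matrix $A$, let $x^A$ be the product of the $x_{ij}^{A_{ij}}$, taken column by column from left to right. If $A$ has column sums $\mu$ and $v$ has type $A$, then $x_{vm_\mu}=x^A$. Hence $\theta[x^A]$ is the coefficient of $\Theta_A$ in $\theta$.

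Let $\omega\in W_a$ be the sum of the $a!$ words with distinct letters, and let
\[
D=\sum_{g\in\mathfrak S_a}\operatorname{sgn}(g)\,x_{g(1)1}\cdots x_{g(a)a}
\]
be the quantum determinant. The next lemma is a standard part of the theory of the quantum Frobenius map \cite{dd,donkin}. We include the argument in order to fix the signs.

\begin{lemma}\label{frob}
We have $\rho(\omega)=\omega\otimes D$. The elements $x_{ij}^2$ are central in $\cala$, and $D^2=\det(x_{ij}^2)$.
\end{lemma}

\begin{proof}
Let $h=\sum_{g\in\mathfrak S_a}T_g$, so that $\omega=m_{(1^a)}h$. For each $k$ we have $h\in(1+T_k)\hh_a$, and so $T_kh=-h$. It follows that $vh=0$ if the word $v$ has a repeated letter, and $vh=(-1)^{\operatorname{inv}(v)}\omega$ otherwise. Since $\rho$ commutes with $h$, the first statement follows.

Two generators of $\cala$ commute or anticommute, unless they are $x=x_{ij}$ and $x'=x_{kl}$ with $i<k$ and $j<l$. In that case $x'x-xx'=-2x_{kj}x_{il}$ anticommutes with both $x$ and $x'$. So $x^2$ commutes with $x'$, and $x'^2$ commutes with $x$. Hence the squares are central.

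The summands of $\sum_kx_{ik}\otimes x_{kj}$ anticommute in pairs, so the comultiplication sends $x_{ij}^2$ to $\sum_kx_{ik}^2\otimes x_{kj}^2$. Therefore $\det(x_{ij}^2)$ is group-like. By the first statement, $D^2$ is also group-like. Each of these elements thus defines a one-dimensional module for the $q$-Schur algebra, and both modules have weight $(2^a)$. A simple module for the $q$-Schur algebra is determined by its highest weight \cite[Chapter 4]{mathas}, so the two elements are equal.
\end{proof}

\begin{propn}\label{square}
The partition $\xi=(a^a)$ is good.
\end{propn}

\begin{proof}
By the definition of $\theta_\xi(f)$, the value $\theta_\xi(f)[x^A]$ is zero unless every entry of $A$ is odd. If $A=[\xi]+2B$, it is the coefficient of $z^{(B)}$ in $f$. Multiplying $x^A$ by the central element $x_{ij}^2$ adds $2$ to $A_{ij}$, so
\[
\theta_\xi(f)[x^Ax_{ij}^2]=\theta_\xi(\partial f/\partial z_{ij})[x^A].
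\]
Lemma \ref{frob} and Theorem \ref{cayley} now give
\[
\theta_\xi(\Delta^{s+t})[x^AD^{2s}]=\theta_\xi(\Omega^s\Delta^{s+t})[x^A]=c(s,t)\,\theta_\xi(\Delta^t)[x^A].
\]
Let $m=m_{((a+2t)^a)}$. Since $\rho(m\omega^{2s})=\sum_vv\omega^{2s}\otimes x_{vm}D^{2s}$, we obtain
\begin{equation}\label{haar}
\theta_\xi(\Delta^{s+t})(m\omega^{2s})=c(s,t)\,\theta_\xi(\Delta^t)(m)\,\omega^{2s}.
\end{equation}

Let $\mu=\xi(s,t)'=((a+2t)^a,a^{2s})$. Then $\theta_\xi(\Delta^t)(m)\,\omega^{2s}=\theta_{\xi(s,0)}(\Delta^t)(m_\mu)$, directly from the definitions. So \eqref{haar} can be written
\[
\delta_\xi\big(\Theta_{[\xi(0,s+t)]}(m\omega^{2s})\big)=c(s,t)\,\varphi_\xi\big(\Theta_{[\xi(s,t)]}(m_\mu)\big).
\]
The element $\Theta_{[\xi(s,t)]}(m_\mu)$ generates $S_\bbz^{\xi(s,t)}$, and $m\omega^{2s}$ is a sum of words. Hence
\begin{equation}\label{contain}
c(s,t)\,\varphi_\xi\big(S_\bbz^{\xi(s,t)}\big)\subseteq\delta_\xi\big(S_\bbz^{\xi(0,s+t)}\big).
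\end{equation}

Replacing $(s,t)$ by $(s+t,0)$ leaves $\delta_\xi$ unchanged and makes $\varphi_\xi$ the identity. So \eqref{contain} shows that $\delta_\xi$ is surjective over $\bbq$. Its domain and codomain are labelled by conjugate partitions, so it is bijective. Now \eqref{contain} is the required statement about $F_\xi$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{pfsec}

We pass from squares to framed squares by inserting one row and one column at a time. Fix $r$ with $1\ls r<a$. If $\la$ has Durfee size $a$, let $\la^\flat$ be the partition obtained by inserting a row of length $r$, and $\la^\sharp$ the partition obtained by inserting a column of length $r$. These operations preserve the Durfee size, and commute with $\la\mapsto\la(s,t)$.

\begin{lemma}\label{insert}
For the partitions $\la$ of Durfee size $a$ there are homomorphisms
\[
\iota_\la:S_\bbz^{\la^\flat}\longrightarrow S^\la_\bbz\odot S_\bbz^{(r)},\qquad
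\tau_\la:S^\la_\bbz\odot S_\bbz^{(1^r)}\longrightarrow S_\bbz^{\la^\sharp}
\]
with the following properties.
\begin{enumerate}
\item $\iota_\la$ is injective with pure image, and $\tau_\la$ is surjective.
\item If $\xi$ has Durfee size $a$, $\la=\xi(0,s)$ and $\mu=\xi(s,0)$, then over $\bbq$
\[
\iota_\mu\,\eps^s_{\xi^\flat}=(\eps^s_\xi\odot1)\,\iota_\la,\qquad
\eps^s_{\xi^\sharp}\,\tau_\la=\tau_\mu\,(\eps^s_\xi\odot1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\alpha=\Theta_{[(r)]}$. The matrices defining $(\Theta_{[\la]}/\alpha)$ and $\Theta_{[\la^\flat]}$ differ by moving the new row past the rows of length less than $r$. By Lemma \ref{swap}, there are homomorphisms $\pi_\la,\bar\pi_\la$ between permutation modules over $\bbz$ with
\[
(\Theta_{[\la]}/\alpha)=\pi_\la\Theta_{[\la^\flat]},\qquad
\Theta_{[\la^\flat]}=\bar\pi_\la(\Theta_{[\la]}/\alpha).
\]
Let $\iota_\la$ be the restriction of $\pi_\la$ to $S_\bbz^{\la^\flat}$. Its image lies in $S^\la_\bbz\odot S^{(r)}_\bbz$ by Lemma \ref{stack}. The composite $\bar\pi_\la\iota_\la$ is the inclusion of the pure submodule $S_\bbz^{\la^\flat}$ in $M_\bbz^{\la^\flat}$, so $\iota_\la$ is injective with pure image.

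Now take $\la,\mu$ as in part 2. Each matrix occurring in $\theta_\xi(\Delta^s)$ has row sums $\mu$, and agrees with $[\mu]$ below row $a$. The rows being exchanged all lie below row $a$, so Lemma \ref{swap} gives $(\theta_\xi(\Delta^s)/\alpha)=\pi_\mu\theta_{\xi^\flat}(\Delta^s)$. Using Lemma \ref{stack},
\[
(\eps^s_\xi\odot1)\,\iota_\la\Theta_{[\la^\flat]}=(\theta_\xi(\Delta^s)/\alpha)=\iota_\mu\,\eps^s_{\xi^\flat}\Theta_{[\la^\flat]},
\]
which proves the first equation in part 2.

For the columns, put $\alpha'=\Theta_{[(1^r)]}$, and let $\tau_\la$ be the restriction of the map $\sigma'$ of Lemma \ref{stack}. Its image is the image of $(\Theta_{[\la]}\,|\,\alpha')$. By Lemma \ref{swap}, each of $(\Theta_{[\la]}\,|\,\alpha')$ and $\Theta_{[\la^\sharp]}$ is obtained from the other by composing on the right with a homomorphism defined over $\bbz$. So the image of $\tau_\la$ is $S_\bbz^{\la^\sharp}$.

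With $\la,\mu$ as in part 2, each matrix occurring in $\theta_\xi(\Delta^s)$ has column sums $\la'$, and agrees with $[\la]$ to the right of column $a$. So a single homomorphism $\pi$ satisfies both $(\Theta_{[\la]}\,|\,\alpha')=\Theta_{[\la^\sharp]}\pi$ and $(\theta_\xi(\Delta^s)\,|\,\alpha')=\theta_{\xi^\sharp}(\Delta^s)\pi$. Hence
\[
\eps^s_{\xi^\sharp}\,\tau_\la\,(\Theta_{[\la]}\odot\alpha')
=(\theta_\xi(\Delta^s)\,|\,\alpha')
=\tau_\mu\,(\eps^s_\xi\odot1)(\Theta_{[\la]}\odot\alpha'),
\]
which proves the second equation.
\end{proof}

\begin{propn}\label{frame}
The framed square $\xi^{a,r}$ is good for every $0\ls r<a$.
\end{propn}

\begin{proof}
We use induction on $r$, starting from Proposition \ref{square}. Suppose $r\gs1$ and $\xi=\xi^{a,r-1}$ is good. Put $\eta=\xi^\flat$ and $\zeta=\eta^\sharp=\xi^{a,r}$. Fix $s,t\gs0$, and write
\[
\eta^0=\eta(0,s+t),\qquad\eta^1=\eta(s,t),\qquad\eta^2=\eta(s+t,0),
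\]
with similar notation for $\xi$ and $\zeta$. Bijectivity and integrality can be checked after extending scalars to $\bbq_p$ and $\bbz_p$ for each prime $p$. So we fix $p$ and work over these rings.

The partitions $\zeta^0,\zeta^1,\zeta^2$ have the same size and the same $2$-core. Let $b$ be the corresponding central idempotent, and set
\[
U_k=\big(S_{\bbz_p}^{\eta^k}\odot S_{\bbz_p}^{(1^r)}\big)b\qquad(k=0,1,2).
\]
Lemma \ref{insert} gives surjections $\tau_k:U_k\to S_{\bbz_p}^{\zeta^k}$. It also gives injections with pure image
\[
j_k:U_k\longrightarrow S_{\bbz_p}^{\xi^k}\odot S_{\bbz_p}^{(r)}\odot S_{\bbz_p}^{(1^r)},
\]
obtained by restricting $\iota_{\eta^k}\odot1$.

We claim that $\tau_0$ and $\tau_2$ are bijective. Let $k=0$ or $2$. Then $[\eta^k]$ is a rectangle with both sides of length at least $a$, together with the staircase $(r-1,\dots,1)$ to its right and the staircase $(r,\dots,1)$ below it. Its addable nodes are
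\begin{itemize}
\item one in each of the first $r$ rows, all of residue $a+r+1$, and
\item $r+1$ below the rectangle, all of residue $a+r$.
\end{itemize}
Adding the first $r$ of these gives $\zeta^k$. Suppose $\nu$ is any partition in the block of $\zeta^k$ obtained by adding $r$ nodes to $\eta^k$. By Theorem \ref{blocks}, all the added nodes have residue $a+r+1$. No two of them can be adjacent, so they are all addable nodes of $\eta^k$, and therefore $\nu=\zeta^k$. By \eqref{pieri}, $U_k$ has the same rank as $S_{\bbz_p}^{\zeta^k}$, and the claim follows.

Since $\delta_\xi$ is injective, Lemma \ref{insert} shows that $\delta_\eta$ is injective. So $\delta_\eta\odot1$ restricts to an injection $\tilde\delta:\bbq_pU_0\to\bbq_pU_2$. The partitions $\zeta^0$ and $\zeta^2$ are conjugate, so by the claim these spaces have the same dimension and $\tilde\delta$ is bijective. As $\delta_\zeta\tau_0=\tau_2\tilde\delta$, the map $\delta_\zeta$ is bijective too.

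Now define
\[
\tilde F=c(s,t)\,\tilde\delta^{-1}(\varphi_\eta\odot1):\bbq_pU_1\longrightarrow\bbq_pU_0.
\]
By part 2 of Lemma \ref{insert},
\[
j_0\tilde F=(F_\xi\odot1\odot1)\,j_1,\qquad F_\zeta\,\tau_1=\tau_0\tilde F.
\]
Since $\xi$ is good and $j_0$ has pure image, the first equation shows that $\tilde F(U_1)\subseteq U_0$. Since $\tau_1$ is surjective, the second then shows that $F_\zeta$ maps $S_{\bbz_p}^{\zeta^1}$ into $S_{\bbz_p}^{\zeta^0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $E=\frac1{s!}\,\eps^s_{\xi(0,t)}$. We first check that $E$ is defined over $\bbz$. By the multinomial theorem,
\[
\frac{\Delta^s}{s!}=\sum\pm\frac{\prod_{i,j}B_{ij}!}{\prod_gk_g!}\,z^{(B)}.
\]
Here the sum is over families $(k_g)_{g\in\mathfrak S_a}$ of non-negative integers with sum $s$, and $B_{ij}=\sum_{g(i)=j}k_g$. The denominator $\prod_gk_g!$ divides $\prod_jB_{1j}!$. So $\theta_{\xi(0,t)}(\Delta^s/s!)$ is an integer combination of maps $\Theta_A$. Since $S_\bbz^{\xi(s,t)}$ is pure in its permutation module, $E$ maps $S_\bbz^{\xi(0,s+t)}$ into $S_\bbz^{\xi(s,t)}$.

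By Proposition \ref{frame}, $F_\xi$ maps $S_\bbz^{\xi(s,t)}$ into $S_\bbz^{\xi(0,s+t)}$. By Theorem \ref{compose} we have $\varphi_\xi E=\delta_\xi/s!$, and so
\[
F_\xi E=\frac{c(s,t)}{s!}\operatorname{id}=N\operatorname{id}.
\]
Tensoring with $\bbf$, in which $N$ is invertible, we find that $S_\bbf^{\xi(0,s+t)}$ is isomorphic to a direct summand of $S_\bbf^{\xi(s,t)}$.

Finally, the largest value of $i+j$ on $[\xi(s,t)]$ is $2a+2\max\{s,t\}$, while on $[\xi(0,s+t)]$ it is $2a+2s+2t$. These differ because $s,t\gs1$. By Lemma \ref{reg} the two Specht modules are not isomorphic, so the summand is proper.
\end{proof}

\end{document}
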